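\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=2.5cm,bmargin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\len}{length}

\begin{document}
\title{A short proof of infinite curvature on typical convex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Adiprasito's theorem that a typical convex
surface has a point at which the curvature is infinite in every tangent
direction. We write down one convex function, and show that its maximum over a
typical convex body is attained at such a point.
\end{abstract}

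By results of V.~Klee \cite{K} and P.~Gruber \cite{G}, a typical convex surface
is of class $C^1$ and not of class $C^2$. T.~Zamfirescu \cite{curv0} showed that
its curvature vanishes almost everywhere, and that no finite positive value
occurs. He then asked whether there are points where the curvature is infinite
in all directions at once (\cite{curvprop}). K.~Adiprasito gave the answer:

\begin{theorem}\emph{(Adiprasito, \cite{A})}\label{main}
For every $d\geq 2$, the boundary of a typical convex body in $\R^d$ has an
umbilical point of infinite curvature.
\end{theorem}

The difficulty is to make infinitely many lower bounds for the curvature hold at
one and the same point. In \cite{A}, this is done with families of spherical
``hats'' sharing a tip. It takes a stability theorem for hats, and an ordering
of index sets to keep track of the families under perturbation. R.~Schneider
\cite{S} later obtained a stronger result by a measure-theoretic approach, which
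relies on Alexandrov's theorem on second derivatives of convex functions.

We avoid the difficulty by naming the point in advance: it is the point of the
body where a fixed convex function $g$ is largest. The function $g$ has infinite
second derivative on a residual subset of $\R^d$, and for a typical body the
maximum falls into this set. Besides Baire's theorem, the argument uses only
compactness and one-variable calculus. Klee's theorem enters because curvature
is defined for smooth surfaces.

Section 1 recalls the definitions and earlier results. In section 2 we pass from
the second derivative of a function to the curvature of a body. Section 3
constructs $g$ and locates its maxima. Section 4 combines these facts, and adds
a supplement on the number of points obtained.

\section{Preliminaries}

Throughout, $d\geq2$. A \emph{convex body} is a compact convex subset of $\R^d$
with interior points. With the Pompeiu--Hausdorff metric, the convex bodies form
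a Baire space $\B$. A subset of a Baire space is \emph{residual} if it contains
a countable intersection of dense open sets, and a property is \emph{typical} if
it holds on a residual set. Countably many typical properties thus typically
hold together. The following is the only result on typical bodies that we use.

\begin{theorem}\emph{(Klee, \cite{K})}\label{Klee}
A typical convex body is strictly convex and smooth, the latter meaning that its
boundary is of class $C^1$.
\end{theorem}

We define curvature as in \cite{A,B}. Let $K$ be a smooth convex body, let $\nu$
be the inner unit normal at $x\in\bd K$, and let $\tau$ be a unit tangent vector
at $x$. Consider the points $z\neq x$ of $\bd K$ in the quadrant
$\{x+\lambda\nu+\mu\tau : \lambda,\mu\geq0\}$. The circle through $x$ and $z$
with center on the inner normal ray has radius
\begin{equation}\label{radius}
r_z=\frac{\|z-x\|^2}{2\langle \nu,z-x\rangle}\in(0,\infty].
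\end{equation}
The \emph{lower} and \emph{upper curvatures} in direction $\tau$ are
\[
\kappa_i^\tau(x)=\liminf_{z\to x}\frac1{r_z},\qquad
\kappa_s^\tau(x)=\limsup_{z\to x}\frac1{r_z}.
\]
We call $x$ an \emph{umbilical point of infinite curvature} if both equal
$\infty$ for every $\tau$.

Theorem \ref{main} was proved for $d=2$ by Zamfirescu \cite{curvprop}. In all
dimensions, Adiprasito and Zamfirescu \cite{lcurv} found points whose lower
curvatures all exceed any given bound. The strengthening mentioned in the
introduction reads as follows; we state it for comparison only.

\begin{theorem}\emph{(Schneider, \cite{S})}\label{Schneider}
For a typical convex body, the umbilical points of infinite curvature form an
uncountable dense subset of the boundary, whose spherical image has full
measure.
\end{theorem}

\section{Curvature and Maxima}

A convex body is at least as curved as any surface that touches it from outside.
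In \cite{A,lcurv} this principle is applied to spherical caps. We apply it to a
level set.

Call a $C^1$ function $g:\R^d\to\R$ \emph{sharp} at $x$ if
\[
\lim_{y\to x}\frac{g(y)-g(x)-\langle\nabla g(x),y-x\rangle}{\|y-x\|^2}=+\infty.
\]
A \emph{maximizer} of $g$ on $K$ is a point $x\in K$ with $g(y)\leq g(x)$ for
all $y\in K$.

\begin{lemma}\label{touch}
Let $x$ be a maximizer of $g$ on a smooth convex body $K$, and suppose that $g$
is sharp at $x$. Then $x$ is an umbilical point of infinite curvature of
$\bd K$, and $\nabla g(x)$ is an outer normal vector at $x$.
\end{lemma}

\begin{proof}
Put $p=-\nabla g(x)$. Since $g(y)-g(x)\leq0$ for $y\in K$, sharpness gives
\begin{equation}\label{quotient}
\frac{\langle p,y-x\rangle}{\|y-x\|^2}\longrightarrow+\infty
\qquad\text{as } y\to x,\ y\in K\setminus\{x\}.
\end{equation}
Hence $\langle p,y-x\rangle>0$ for all $y\in K\setminus\{x\}$ near $x$, and by
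convexity for all $y\in K\setminus\{x\}$. So $p\neq0$, the point $x$ lies in
$\bd K$, and $\nu=p/\|p\|$. By \eqref{radius} and \eqref{quotient},
$1/r_z\to\infty$ as $z\to x$, in every tangent direction.
\end{proof}

\section{Two lemmata}

We first construct a convex function that is sharp at typical points.
Continuous increasing functions with infinite derivative on a dense set are
classical, see Pompeiu \cite{P}. The function $\psi$ below is an instance of the
textbook construction of an infinite derivative on a given null set
(\cite[Chapter VIII]{N}).

\begin{lemma}\label{function}
There are a strictly convex $C^1$ function $g:\R^d\to\R$ and dense open sets
$U_1,U_2,\ldots\subset\R^d$ such that $g$ is sharp at every point of
$\bigcap_m U_m$.
\end{lemma}

\begin{proof}
Enumerate the rationals as $q_1,q_2,\ldots$, and let $I_n$ be the open interval
of length $2^{-n}$ centered at $q_n$. Define
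\[
\psi(t)=\sum_{n\geq1}\len\bigl(I_n\cap(-\infty,t)\bigr),\qquad
\varphi(t)=\int_0^t\psi(s)\,ds,\qquad
g(x)=\sum_{i=1}^d\varphi(x_i).
\]
The series converges uniformly, so $\psi$ is continuous. For $s<t$ we have
\begin{equation}\label{increment}
\psi(t)-\psi(s)=\sum_{n\geq1}\len\bigl(I_n\cap(s,t)\bigr)>0.
\end{equation}
Thus $\varphi$, and with it $g$, is strictly convex and of class $C^1$.

Let $V_m$ be the open set of real numbers that lie in at least $m$ of the
intervals $I_n$. It is dense: any nonempty open interval $J$ meets infinitely
many $I_n$, so we can replace $J$ by a nonempty interval $J\cap I_n$, and do so
$m$ times, each time with a new index $n$. Hence $U_m=(V_m)^d$ is open and dense
in $\R^d$.

If $t\in V_m$ and $s\neq t$ is close enough to $t$, then $m$ of the intervals
contain both $s$ and $t$. By \eqref{increment},
$(\psi(s)-\psi(t))/(s-t)\geq m$. Integrating, we get
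\[
\varphi(s)-\varphi(t)-\varphi'(t)(s-t)\geq\frac m2\,(s-t)^2
\qquad\text{for $s$ near $t$.}
\]
For $x\in U_m$, summation over the coordinates yields
\[
g(y)-g(x)-\langle\nabla g(x),y-x\rangle\geq\frac m2\,\|y-x\|^2
\qquad\text{for $y$ near $x$.}
\]
If $x$ lies in every $U_m$, then $g$ is therefore sharp at $x$.
\end{proof}

The second lemma moves the maximizers into a prescribed set. Both steps of its
proof are familiar. The perturbation, which adjoins one point to the body, is
also used in \cite{A}. The stability of maxima is a standard tool in category
arguments; compare the treatment of maximizing chords, and of the curvature at
their endpoints, in \cite{RRVZ}.

\begin{lemma}\label{max}
Let $g:\R^d\to\R$ be continuous and strictly convex, and let $U\subset\R^d$ be
open and dense. Then
\[
\B(g,U)=\{K\in\B : \text{all maximizers of $g$ on $K$ lie in $U$}\}
\]
is open and dense in $\B$.
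\end{lemma}

\begin{proof}
\emph{The complement is closed.} Let $K_j\to K$ in $\B$, and let $x_j\notin U$
be a maximizer on $K_j$. Passing to a subsequence, we may assume
$x_j\to x\in K\setminus U$. Every $y\in K$ is a limit of points $y_j\in K_j$,
and $g(y_j)\leq g(x_j)$ gives $g(y)\leq g(x)$. So $x$ is a maximizer on $K$, and
$K\notin\B(g,U)$.

\emph{Density.} Let $K\in\B$ and $\e>0$, and let $x$ be a maximizer on $K$. The
open set
\[
\{z\in\R^d : \|z-x\|<\e,\ g(z)>g(x)\}
\]
is nonempty, because $g(x+h)+g(x-h)>2g(x)$ for all $h\neq0$. It therefore
contains a point $z\in U$. The body $K'=\conv(K\cup\{z\})$ is at distance less
than $\e$ from $K$. Every point of $K'$ other than $z$ has the form
$(1-\lambda)y+\lambda z$ with $y\in K$ and $0\leq\lambda<1$, and
\[
g\bigl((1-\lambda)y+\lambda z\bigr)\leq(1-\lambda)g(x)+\lambda g(z)<g(z).
\]
So $z$ is the only maximizer on $K'$, and $K'\in\B(g,U)$.
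\end{proof}

\section{Final Steps}

From now on, $g$ and $U_m$ are those of lemma \ref{function}.

\begin{proof}[Proof of Theorem \ref{main}]
By theorem \ref{Klee} and lemma \ref{max}, a typical convex body $K$ is smooth
and belongs to $\B(g,U_m)$ for every $m$. Let $x$ be a maximizer of $g$ on $K$.
Then $x\in\bigcap_mU_m$, so $g$ is sharp at $x$. By lemma \ref{touch}, $x$ is an
umbilical point of infinite curvature.
\end{proof}

We close with a supplement. By adding linear functions to $g$, one also recovers
the density and uncountability in theorem \ref{Schneider}. We do not reprove
Schneider's statement on the spherical image.

\begin{theorem}\label{many}
For a typical convex body $K$, every open set $W\subset\R^d$ that meets $\bd K$
contains uncountably many umbilical points of infinite curvature of $\bd K$.
\end{theorem}

\begin{proof}
For $v\in\R^d$, the function $g_v=g+\langle v,\cdot\rangle$ is strictly convex,
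and it is sharp wherever $g$ is. A typical $K$ is smooth and strictly convex,
and belongs to $\B(g_v,U_m)$ for all $v\in\Q^d$ and all $m$. Fix such a $K$. For
open $U\subset\R^d$, put
\[
A(U)=\{v\in\R^d : \text{all maximizers of $g_v$ on $K$ lie in $U$}\}.
\]
This set is open. Indeed, if $v_j\to v$ and $x_j\in K\setminus U$ maximizes
$g_{v_j}$, then any accumulation point of $(x_j)$ lies in $K\setminus U$ and
maximizes $g_v$.

Each $A(U_m)$ contains $\Q^d$ and is therefore dense. To see that $A(W)$ is
nonempty, let $u$ be the outer unit normal at a point $x_0\in W\cap\bd K$. By
strict convexity and compactness, there is a $c>0$ with
$\langle u,x_0-y\rangle\geq c$ for all $y\in K\setminus W$. Since $g$ is bounded
on $K$, for large $t$ we have $g_{tu}(x_0)>g_{tu}(y)$ for all these $y$, and so
$tu\in A(W)$.

By Baire's theorem, $A=A(W)\cap\bigcap_mA(U_m)$ is not a countable union of
nowhere dense subsets of $\R^d$. Let $v\in A$, and let $x$ maximize $g_v$ on
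$K$. By lemma \ref{touch}, $x$ is an umbilical point of infinite curvature in
$W$, and $v$ lies on the line $-\nabla g(x)+\R\nu$, where $\nu$ is the inner
unit normal at $x$. This line depends only on $x$, and it is nowhere dense
because $d\geq2$. Countably many such lines cannot cover $A$, so uncountably
many points $x$ occur.
\end{proof}

\end{document}
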